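\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\BC{\mathbb{C}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\lam{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\cL{\mathcal{L}}
\newcommand\cU{\mathcal{U}}
\newcommand\cG{\mathcal{G}}
\newcommand\cE{\mathcal{E}}
\newcommand\Nf{N_{\mathrm{f}}}
\newcommand\Nbf{N_{\bar{\mathrm{f}}}}
\newcommand\CT{\operatorname{CT}}
\newcommand{\ev}[1]{\big\langle #1\big\rangle}

\begin{document}

\title{Classification of superintegrable $q,t$-matrix models with non-resonant masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
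Cassia and Mishnyakov listed ten $q,t$-matrix models in which the averages of
Macdonald polynomials obey a ``superintegrability'' formula. We prove a converse.
Consider the weights of 3d $\mathcal N=2$ theories with non-resonant masses, with any
number of flavours, any Chern--Simons level, any Fayet--Iliopoulos parameter and any
admissible non-degenerate contour. Such a model is superintegrable if and only if its
one-eigenvalue functional is $q$-classical, and two eigenvalues at $t=q^2$ already
decide the question. Twelve types survive, and one formula solves them all.
For an arbitrary weight, superintegrability forces a three-term recursion on the
moments. Finally, we give a new resonant model that is superintegrable for every
number of eigenvalues, which shows that the hypothesis on the masses is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the family of eigenvalue integrals
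\begin{equation}\label{eq:model}
 \int_{\mathcal C}\prod_{i=1}^N dx_i\,
 \prod_{i\neq j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}\;
 f(x_1,\dots,x_N)\prod_{i=1}^N x_i^{\beta(N-1)}w(x_i)\,,\qquad t=q^\beta,
\end{equation}
which compute Wilson loops in three-dimensional gauge theories and in refined
Chern--Simons theory. For a few weights $w$, the normalized average of each Macdonald
polynomial is a product over the boxes of the partition times a specialization of the
same polynomial,
\[
 \ev{P_\lam}=\prod_{(i,j)\in\lam}g(i,j)\;P_\lam(p_k=\varphi_k)\,.
\]
This property is called \emph{superintegrability} \cite{MM}.

Early instances are the Cherednik--Macdonald--Mehta identity \cite{Che} and the
$q$-Selberg integral of Kaneko \cite{Kan}. The $q,t$-Gaussian case was conjectured in
\cite{MPS} and proved by Byun and Forrester \cite{BF}. Cassia and Mishnyakov
\cite[Theorem~5.2]{CM} then derived ten formulas from the $q,t$-Virasoro constraints,
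and Liu, Wang, Yang and Zhao \cite{LWYZ} independently treated several of these models
by means of hypergeometric constraints.

All of these results are sufficient conditions. The list in \cite{CM} stops at two
flavours, and with two flavours it fixes the Fayet--Iliopoulos parameter. The reason is
the method: outside this range the constraints have many solutions \cite{CLZ}. This
leaves open whether one of those solutions, selected by a good contour, is
superintegrable. We are not aware of an earlier converse.

Our main result, Theorem~\ref{thm:main}, settles this question for all gauge theory
weights with non-resonant masses. Superintegrability holds exactly for the
\emph{$q$-classical} functionals, namely those of the orthogonal polynomials of Hahn's
class. These fall into twelve types: the ten of \cite{CM}, and two limiting cases that
are not listed there. Theorem~\ref{thm:formula} gives one formula for all twelve, with
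an explicit condition in place of generic parameters. Theorem~\ref{thm:any} applies to
arbitrary weights, and confines the superintegrable ones to a finite-dimensional family
of moment recursions.

The converse rests on one observation. For $N=2$ and $t=q^2$, the averages form an
infinite matrix of rank at most six, built from the moments of $w$. The specializations
of the $P_\lam$ form a matrix of the same shape, built from a sequence that starts with
two zeros. Those zeros make one row of the matrix divisible by a linear factor. For
non-resonant masses this divisibility is impossible with three or more flavours. With
two flavours it is precisely the additional Virasoro constraint used in \cite{CM}.

It is natural to hope that the same criterion holds for all masses. It does not:
Proposition~\ref{prop:res} gives a resonant weight, with a free Fayet--Iliopoulos
parameter, that is superintegrable for every $N$. That weight depends on $t$. We have
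not decided whether a non-classical weight can be superintegrable for all $N$ and all
$t$ at once; see Section~\ref{sec:open}.

\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:models} defines the models
and their constraints. The main results are stated and proved in Section~\ref{sec:main}.
Section~\ref{sec:beyond} describes what happens when the hypotheses are removed.

\section{Preliminaries on symmetric functions}\label{sec:prelim}

Throughout, $q,t\in\BC^\times$ satisfy $q^at^b\neq1$ for all integers $a,b\geq0$ that
are not both zero. We write
\[
 Q=t^N,\qquad \kappa=qt^{N-1}.
\]
The ring of symmetric functions is $\Lambda=\BC[p_1,p_2,\dots]$, and $\Lambda_N$ is the
ring of symmetric polynomials in $N$ variables. The content of the box $\square=(i,j)$
is $\chi_\square=q^{j-1}t^{1-i}$, and we put
\[
 \Delta^+_\lam(z)=\prod_{\square\in\lam}(1-z\chi_\square)\,,\qquad
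 \ve_\lam=1-(1-q)(1-t^{-1})\sum_{\square\in\lam}\chi_\square\,.
\]
We use the following standard properties of the Macdonald functions $P_\lam$. First,
by \cite[VI, (6.17)]{Mac},
\begin{equation}\label{eq:spec}
 P_\lam\Big(p_k=\frac{1-z^k}{1-t^k}\Big)
 =\Delta^+_\lam(z)\,P_\lam\Big(p_k=\frac1{1-t^k}\Big).
\end{equation}
Second, let $T_i$ be the shift $x_i\mapsto qx_i$, and let
\[
 A_i^+=\prod_{j\neq i}\frac{tx_i-x_j}{x_i-x_j}\,,\qquad
 A_i^-=\prod_{j\neq i}\frac{x_i-tx_j}{x_i-x_j}\,.
\]
In $N$ variables and in infinitely many variables, respectively, one has
\cite[Section~2]{CM}
\begin{gather}
 \sum_{i=1}^NA_i^+T_i\,P_\lam=\frac{1-Q\ve_\lam}{1-t}\,P_\lam\,,\label{eq:D}\\
 \CT_z\,\exp\Big(\sum_{k\geq1}(1-t^{-k})\frac{z^kp_k}{k}\Big)
 \exp\Big(-\sum_{k\geq1}(1-q^k)z^{-k}\frac{\partial}{\partial p_k}\Big)P_\lam
 =\ve_\lam P_\lam\,,\label{eq:vertex}
\end{gather}
where $\CT$ denotes the constant term.

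Third, let $\varphi:\Lambda\to\BC$ be a ring homomorphism, with
$\varphi_k=\varphi(p_k)$, and set
\[
 G(z)=\exp\Big(\sum_{k\geq1}\frac{1-t^k}{1-q^k}\frac{\varphi_kz^k}{k}\Big),\qquad
 \Delta_{q,t}=\prod_{i\neq j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}\,.
\]
Let $t$ be a positive power of $q$, so that $\Delta_{q,t}$ is a Laurent polynomial.
The Cauchy identity, the orthogonality on the torus and the norm formula
\cite[VI, (4.13), (9.5) and \S9, Ex.~1]{Mac} give, for $\lam$ with at most $N$ rows,
\begin{equation}\label{eq:torus}
 \CT\Big[\Delta_{q,t}\,P_\lam\prod_{i=1}^NG(1/x_i)\Big]
 =\CT[\Delta_{q,t}]\;\frac{\Delta^+_\lam(Q)}{\Delta^+_\lam(\kappa)}\,\varphi(P_\lam)\,.
\end{equation}

\section{\texorpdfstring{$q,t$}{q,t}-deformed models}\label{sec:models}

\subsection{Definition of the models}

A weight and a contour, or a Jackson integral, define a functional on $\BC[x]$ and its
moments,
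\[
 \cL(f)=\int_{\mathcal C}f(x)\,w(x)\,dx\,,\qquad \mu_n=\cL(x^n)\,.
\]
When $\beta$ is a positive integer, the integral \eqref{eq:model} equals
$\cL^{\otimes N}(D_Nf)$, where
\[
 D_N=\Delta_{q,t}\prod_{i=1}^Nx_i^{\beta(N-1)}
 =\prod_{i\neq j}\prod_{s=0}^{\beta-1}(x_j-q^sx_i)\,.
\]
For such $\beta$ the model therefore makes sense for any linear functional $\cL$. If
$\mathsf Z=\cL^{\otimes N}(D_N)\neq0$, the averages are
$\ev f=\cL^{\otimes N}(D_Nf)/\mathsf Z$.

We call $\cL$ \emph{non-degenerate} if $\mu_0\neq0$ and no non-zero polynomial $p$
satisfies $\cL(pf)=0$ for all $f$. This holds, for example, whenever the Hermitian
partition functions $\det(\mu_{i+j})_{0\leq i,j<N}$ are all non-zero.

The \emph{gauge theory weights} are
\begin{equation}\label{eq:gauge}
 w(x)=x^{\log r/\log q}\exp\Big(-\ell\frac{\log^2x}{2\log q}\Big)\,
 \frac{\prod_{a=1}^{\Nf}(qu_ax;q)_\infty}{\prod_{b=1}^{\Nbf}(qv_bx;q)_\infty}\,,
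\end{equation}
possibly multiplied by a $q$-periodic function. Here $\ell\in\BZ$ is the Chern--Simons
level, $r\neq0$ is the Fayet--Iliopoulos parameter, and $u_a,v_b\neq0$ are the masses.
These weights satisfy $w(x)/w(x/q)=M^+(x)/M^-(x)$ with
\begin{equation}\label{eq:M}
 M^-(x)=x^{\max(\ell,0)}\prod_a(1-u_ax)\,,\qquad
 M^+(x)=rq^{\ell/2}x^{\max(-\ell,0)}\prod_b(1-v_bx)\,.
\end{equation}
We put $d=\max(\deg M^-,\deg M^+)$, which is the number of flavours when $\ell=0$. The
masses are \emph{non-resonant} if $u_a/v_b\notin q^{\BZ}$ for all $a,b$. A contour is
\emph{admissible} if all moments exist and the substitution $x\mapsto qx$ produces no
boundary term, that is,
\begin{equation}\label{eq:adm}
 \cL\big(M^-(x)f(x)\big)=q\,\cL\big(M^+(qx)f(qx)\big)\qquad\text{for all }f\in\BC[x].
\end{equation}
This is the property required of contours in \cite{CM}.

\subsection{\texorpdfstring{$q,t$}{q,t}-Virasoro constraints}\label{sec:vir}

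In this subsection $M^\pm$ is any pair of polynomials, not both zero, of the form
\begin{equation}\label{eq:pair}
 M^-(x)=\sigma_0+\sigma_1x+\sigma_2x^2,\qquad M^+(x)=\sigma_0+\tau_1x+\tau_2x^2.
\end{equation}

\begin{definition}
The functional $\cL$ is \emph{$q$-classical} if, for some pair \eqref{eq:pair}, it
vanishes on
\[
 Uf=x^{-1}\big[M^-(x)f(x)-M^+(qx)f(qx)\big]\qquad\text{for all }f\in\BC[x].
\]
\end{definition}

This is the $q$-Pearson equation of Hahn's class \cite{MaMe,MAM}. To pass to $N$
eigenvalues, let $F(x;\,\cdot\,)\in\BC[x]\otimes\Lambda_{N-1}$, write $x_{\hat\imath}$
for the variables other than $x_i$, and define
\[
 \cU F=\sum_{i=1}^Nx_i^{-1}\Big[M^-(x_i)A_i^-F(x_i;x_{\hat\imath})
 -t^{N-1}M^+(qx_i)A_i^+F(qx_i;x_{\hat\imath})\Big].
\]
This is a symmetric polynomial. The poles at $x_i=x_j$ cancel by symmetry, and there is
no pole at $x_i=0$ because $A_i^-=t^{N-1}$ and $A_i^+=1$ there. The equations
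\begin{equation}\label{eq:vir}
 \ev{\cU F}=0\qquad\text{for all }F
\end{equation}
are the constraints of \cite[Lemma~4.1]{CM} with $m\geq-1$, written in finitely many
variables.

\begin{lemma}\label{lem:vir}
If $\cL$ is $q$-classical and $\beta$ is a positive integer, then
$\cL^{\otimes N}(D_N\,\cU F)=0$.
\end{lemma}

\begin{proof}
The product $A_i^-D_N$ is a polynomial, and $T_i(A_i^-D_N)=t^{N-1}A_i^+D_N$. Hence the
$i$-th term of $D_N\,\cU F$ is the result of applying $U$, in the variable $x_i$, to the
polynomial $A_i^-D_NF(x_i;x_{\hat\imath})$.
\end{proof}

\begin{lemma}\label{lem:unique}
Assume that
\begin{equation}\label{eq:cond}
 \sigma_2\neq\kappa^2\tau_2\,\chi_\square\qquad
 \text{for every box $\square$ in the first $N$ rows.}
\end{equation}
Then a linear functional on $\Lambda_N$ that vanishes on $1$ and on all $\cU F$ is zero.
\end{lemma}

\begin{proof}
Let $\lam\neq\varnothing$, and let $p$ be the multiplicity of its largest part. Take
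$F=x^{\lam_1-1}m_{(\lam_2,\lam_3,\dots)}$, where $m$ denotes a monomial symmetric
polynomial. Then $\cU F$ has degree at most $|\lam|$, and its part of that degree is
\[
 \sum_ix_i^{\lam_1}\,m_{(\lam_2,\dots)}(x_{\hat\imath})\,
 \big(\sigma_2A_i^--q^{\lam_1+1}t^{N-1}\tau_2A_i^+\big).
\]
Expand in the ratios $x_j/x_i$ with $i<j$. Then $A_i^-=t^{i-1}+\cdots$ and
$A_i^+=t^{N-i}+\cdots$, where the omitted terms lower monomials in lexicographic order.
So no monomial above $x^\lam$ occurs, and the coefficient of $x^\lam$ is
\[
 \sum_{i=1}^p\big(\sigma_2t^{i-1}-q^{\lam_1+1}t^{2N-1-i}\tau_2\big)
 =\frac{1-t^p}{1-t}\big(\sigma_2-\kappa^2\tau_2\,\chi_{(p,\lam_1)}\big)\neq0\,.
\]
By induction on degree and lexicographic order, the functional vanishes on every
$m_\lam$.
\end{proof}

\section{Superintegrability from moment recursions}\label{sec:main}

We use the definition of \cite{CM}, for one value of $N$ and $t$ at a time.

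\begin{definition}
A model is \emph{superintegrable at $(N,t)$} if $\mathsf Z\neq0$ and there are a function
$g$ of the boxes and a ring homomorphism $\varphi:\Lambda\to\BC$ such that
\[
 \ev{P_\lam}=\prod_{(i,j)\in\lam}g(i,j)\;\varphi(P_\lam)
\]
for all $\lam$ with at most $N$ rows.
\end{definition}

Nothing is assumed about $g$ or $\varphi$. In particular, $g$ may vanish and need not
be a function of the content.

\begin{theorem}[Classification]\label{thm:main}
Let $w$ be a gauge theory weight \eqref{eq:gauge} with non-resonant masses, with
$\Nf$, $\Nbf$, $\ell$ and $r$ arbitrary. Take any admissible contour for which $\cL$ is
non-degenerate. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item The model is superintegrable at $(N,q^\beta)$ for all positive integers $N$ and
$\beta$.
\item The model is superintegrable at $(2,q^2)$.
\item The functional $\cL$ is $q$-classical.
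\item One of the following holds.
\begin{enumerate}[label=\rm\textbf{(C.\arabic*)}]
\item $d=1$, that is, $(\Nf,\Nbf,\ell)$ is one of
\[
 (0,0,\pm1),\quad(1,0,0),\quad(0,1,0),\quad(1,1,0),\quad(1,0,-1),\quad(0,1,1).
\]
\item $\ell=0$, $r=1$, the pair $(\Nf,\Nbf)$ is one of
\[
 (2,0),\quad(2,1),\quad(2,2),\quad(1,2),\quad(0,2),
\]
and the contour satisfies $\cL\big(x^{-1}[M^-(x)-M^+(qx)]\big)=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus superintegrability determines the contour as well as the type. The count of twelve
agrees with the twelve families of $q$-classical polynomials in \cite{MaMe}. The
averages are given, for general $t$, by the next theorem.

\begin{theorem}[The $q$-classical weights]\label{thm:formula}
Let $M^\pm$ be as in \eqref{eq:pair}, and assume \eqref{eq:cond}. Then the constraints
\eqref{eq:vir} have exactly one solution with $\ev1=1$. It is
\begin{equation}\label{eq:formula}
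 \ev{P_\lam}=\prod_{\square\in\lam}
 \frac{1-Q\chi_\square}{\sigma_2-\kappa^2\tau_2\,\chi_\square}\;P_\lam(p_k=\varphi_k)\,,
\end{equation}
where the $\varphi_k$ are defined by
\begin{equation}\label{eq:phi}
 \exp\Big(\sum_{k\geq1}(1-t^k)\frac{\varphi_kz^k}{k}\Big)
 =\frac{1+\kappa\tau_1z+\kappa^2\sigma_0\tau_2z^2}{1+\sigma_1z+\sigma_0\sigma_2z^2}\,.
\end{equation}
\end{theorem}

In case (C.1) one applies this to the pair $xM^\pm$. In case (C.2) it reads
\begin{equation}\label{eq:two}
 \ev{P_\lam}=\prod_{\square\in\lam}
 \frac{1-Q\chi_\square}{u_1u_2-\kappa^2v_1v_2\,\chi_\square}\;
 P_\lam\Big(p_k=\frac{u_1^k+u_2^k-\kappa^k(v_1^k+v_2^k)}{1-t^k}\Big),
\end{equation}
with absent masses set to zero. The types $(2,1)$ and $(1,2)$ are the two that do not
appear in \cite[Theorem~5.2]{CM}.

\begin{theorem}[Arbitrary weights]\label{thm:any}
Let $\cL$ be any linear functional with $\mu_0\neq0$ whose model is superintegrable at
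$(2,q^2)$. Then there are polynomials $b_0,b_1,b_2$ of degree at most two, not all zero,
such that for all large $n$
\[
 b_0(q^n)\,\mu_n+b_1(q^n)\,\mu_{n+1}+b_2(q^n)\,\mu_{n+2}=0\,.
\]
\end{theorem}

We prove the sufficient conditions first, and then the converse statements.

\subsection{The \texorpdfstring{$q$}{q}-classical weights}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Uniqueness is Lemma~\ref{lem:unique}. For existence we specialize the most general model
of \cite{CM}. By \cite[Lemma~4.1 and Theorem~5.2, (SI.10)]{CM}, for generic parameters
the averages in the model with $\Nf=\Nbf=2$, $\ell=0$ and $r=1$ satisfy \eqref{eq:vir}
and equal
\[
 \frac{\Delta^+_\lam(Q)}{\Delta^+_\lam\big(\kappa^2\frac{v_1v_2}{u_1u_2}\big)}\,
 P_\lam\bigg(p_k=\frac{u_1^{-k}+u_2^{-k}
 -(v_1^{-k}+v_2^{-k})\big(\kappa\frac{v_1v_2}{u_1u_2}\big)^k}{1-t^k}\bigg).
\]
By homogeneity of $P_\lam$ this is \eqref{eq:two}, which is \eqref{eq:formula} with
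$\sigma_0=1$. Multiplying $M^\pm$ by a common constant changes neither \eqref{eq:vir} nor
\eqref{eq:formula}. So \eqref{eq:formula} solves the constraints on a Zariski dense set
of parameters $(q,t,\sigma_i,\tau_i)$.

Each constraint is a finite linear relation among the $\ev{P_\lam}$. After substituting
\eqref{eq:formula} it becomes the vanishing of a rational function of the parameters,
which therefore vanishes identically. By \eqref{eq:phi}, $(1-t^k)\varphi_k$ is a
polynomial in the parameters, so all terms are regular wherever \eqref{eq:cond} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(iv)$\Rightarrow$(iii)$\Rightarrow$(i)$\Rightarrow$(ii)}]
In case (C.1), equation \eqref{eq:adm} says that $\cL$ is $q$-classical for the pair
$xM^\pm$. In case (C.2) we have $M^+(0)=M^-(0)$. Then \eqref{eq:adm} gives $\cL(Uf)=0$
for $f$ divisible by $x$, and the condition on the contour gives it for $f=1$. Hence (iv)
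implies (iii).

Assume (iii). We first check that $\sigma_2\neq q^{n+2}\tau_2$ for all $n\geq0$
(compare \cite{MAM}). If equality held, $U$ would map the polynomials of degree at most
$n$ into the subspace of those killed by $\cL$. This subspace is proper because
$\mu_0\neq0$, so $Uf=0$ for some $f\neq0$. For any polynomial $h$ we then have
\[
 U(hf)=M^-f\cdot\frac{h(x)-h(qx)}{x}\,,
\]
and the last factor runs over all of $\BC[x]$. Non-degeneracy gives $M^-=0$, and then
$Uf=0$ gives $M^+=0$, a contradiction.

For $t=q^\beta$ and $i\leq N$, the number $\kappa^2\chi_{(i,j)}=q^{j+1}t^{2N-1-i}$ is a
power of $q$ with exponent at least two. So \eqref{eq:cond} holds. If $\mathsf Z$ were
zero, Lemmas~\ref{lem:vir} and~\ref{lem:unique} would give $\cL^{\otimes N}(D_Nf)=0$ for
all symmetric $f$, and by symmetrization for all $f$. This is impossible, since the
bilinear form $\cL^{\otimes N}(fh)$ is a tensor power of a non-degenerate form. Now (i)
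follows from Lemma~\ref{lem:vir} and Theorem~\ref{thm:formula}, and (ii) is a special
case of (i).
\end{proof}

\subsection{Two eigenvalues at \texorpdfstring{$t=q^2$}{t=q2}}

For any sequence $\mu$ define
\[
 \Omega_\mu(n,l)=(q^l-q^{n+1})\,\mu_n\mu_{l+2}-(1+q)(q^l-q^n)\,\mu_{n+1}\mu_{l+1}
 +(q^{l+1}-q^n)\,\mu_{n+2}\mu_l\,.
\]

\begin{lemma}\label{lem:omega}
Let $N=2$ and $t=q^2$, and put $n=\lam_1+2$ and $l=\lam_2$. For any functional $\cL$,
\[
 \cL^{\otimes2}(D_2P_\lam)=\frac{2q}{q^{l+1}-q^n}\;\Omega_\mu(n,l)\,.
\]
\end{lemma}

\begin{proof}
Let $\Psi(x_1,x_2)=x_1^nx_2^l\big[(q^l-q^{n+1})x_2-(q^{l+1}-q^n)x_1\big]$. We claim that
\begin{equation}\label{eq:weyl}
 \Psi(x_1,x_2)-\Psi(x_2,x_1)=\frac{q^{l+1}-q^n}{q}\,
 (x_1-x_2)(x_1-qx_2)(x_2-qx_1)\,P_\lam\,.
\end{equation}
This is the simplest case of Chalykh's Weyl formula \cite{Cha}, and it can be checked
directly. Raising both $n$ and $l$ by one multiplies both sides by $qx_1x_2$, so we may
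take $l=0$. The generating function of one-row Macdonald polynomials shows that
$\frac{1-q^{n-1}}{1-q}P_{(n-2)}$ is the coefficient of $z^{n-2}$ in
$\prod_{i=1}^2(1-x_iz)^{-1}(1-qx_iz)^{-1}$. In the partial fraction expansion, the poles
$z=1/x_1$ and $z=1/(qx_1)$ together contribute
\[
 \frac{x_1^n\,\big[(qx_1-x_2)-q^n(x_1-qx_2)\big]}
 {(1-q)(x_1-x_2)(x_1-qx_2)(qx_1-x_2)}
 =\frac{\Psi(x_1,x_2)}{(1-q)(x_1-x_2)(x_1-qx_2)(x_2-qx_1)}\,.
\]
The other two poles give the same expression with $x_1$ and $x_2$ exchanged. This
proves \eqref{eq:weyl}.

Multiply \eqref{eq:weyl} by $x_2-x_1$ and apply $\cL^{\otimes2}$. The right side becomes
$q^{-1}(q^{l+1}-q^n)\,\cL^{\otimes2}(D_2P_\lam)$. By symmetry the left side becomes
$2\cL^{\otimes2}\big((x_2-x_1)\Psi\big)=2\,\Omega_\mu(n,l)$.
\end{proof}

\begin{lemma}\label{lem:gauge}
If the model is superintegrable at $(2,q^2)$, there are sequences $\nu$, $\rho$ and
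$\tilde\rho$ such that
\begin{equation}\label{eq:key}
 \Omega_\mu(n,l)=\rho_n\,\tilde\rho_l\;\Omega_\nu(n,l)\qquad(n\geq l+2\geq2).
\end{equation}
Moreover $\nu_0=\nu_1=0$ and $\nu_2=\tilde\rho_0=1$, and $\tilde\rho_l=0$ implies
$\tilde\rho_{l+1}=0$.
\end{lemma}

\begin{proof}
Let $G$ be the series attached to $\varphi$ in Section~\ref{sec:prelim}. The functional
$\cL'(f)=\CT[x^{-2}G(1/x)f(x)]$ has moments $\nu_n=[z^{n-2}]\,G(z)$. Since
$\CT[\Delta_{q,q^2}]=2(1+q+q^2)$, formula \eqref{eq:torus} gives
\[
 \cL'^{\,\otimes2}(D_2P_\lam)=2(1+q+q^2)\,
 \frac{\Delta^+_\lam(q^4)}{\Delta^+_\lam(q^3)}\,\varphi(P_\lam)\,.
\]
None of the factors in front of $\varphi(P_\lam)$ vanishes when $\lam$ has at most two
rows. Applying Lemma~\ref{lem:omega} to $\cL$ and to $\cL'$, we obtain
\[
 \Omega_\mu(n,l)=\frac{\mathsf Z}{2(1+q+q^2)}
 \prod_{(i,j)\in\lam}\Big(g(i,j)\,\frac{1-q^3\chi_{(i,j)}}{1-q^4\chi_{(i,j)}}\Big)\;
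 \Omega_\nu(n,l)\,.
\]
Let $\rho_n$ be the constant times the product over the first row, and let $\tilde\rho_l$
be the product over the second row.
\end{proof}

We now read \eqref{eq:key}, for fixed $l$, as an identity between sequences in $n$. Let
$\cG$ be the ring of sequences, two of them being identified if they agree for large $n$.
Let $S$ be the shift and let $y$ be the sequence $q^n$, so that $Sy=qyS$. As $q$ is not a
root of unity, $\cG$ is a vector space over $K=\BC(y)$. Non-degeneracy of $\cL$ implies
\begin{equation}\label{eq:free}
 p(S)\mu\neq0\ \text{ in }\cG\qquad\text{for every non-zero }p\in\BC[x].
\end{equation}
Introduce the triples
\begin{gather*}
 X=(\mu,\;S\mu,\;S^2\mu)\,,\qquad
 H=(H_0,H_1,H_2)=(\rho\cdot\nu,\;\rho\cdot S\nu,\;\rho\cdot S^2\nu)\,,\\
 z_l(y)=\big((q^l-qy)\mu_{l+2},\;-(1+q)(q^l-y)\mu_{l+1},\;(q^{l+1}-y)\mu_l\big).
\end{gather*}
Let $z_l'$ be $\tilde\rho_l$ times the vector obtained from $z_l$ by replacing $\mu$ with
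$\nu$. Then \eqref{eq:key} implies
\begin{equation}\label{eq:rows}
 z_l\cdot X=z'_l\cdot H\quad\text{in }\cG\qquad(l\geq0).
\end{equation}
The two initial zeros of $\nu$ make the first three vectors triangular:
\begin{equation}\label{eq:tri}
 z_0'=(1-qy,\,0,\,0),\quad
 z_1'=\tilde\rho_1\big(*,\,-(1+q)(q-y),\,0\big),\quad
 z_2'=\tilde\rho_2\big(*,\,*,\,q^3-y\big).
\end{equation}

\subsection{Arbitrary weights}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Suppose that the nine elements $y^iS^j\mu\in\cG$, with $0\leq i,j\leq2$, are linearly
independent over $\BC$. Let $V_0$ be the $\BC$-span of the entries of $X$, and let
$V=V_0\oplus yV_0$. Then $V\cap y^{-1}V=V_0$.

The six coordinates of $z_l\cdot X\in V$ are fixed non-zero multiples of
$q^{il}\mu_{l+j}$, with $i\leq1$ and $j\leq2$. These are linearly independent functions
of $l$, so the elements $z_l\cdot X$ span $V$. By \eqref{eq:rows} they lie in the span of
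the six elements $H_j$ and $yH_j$. That span must therefore equal $V$, whence
$H_0\in V\cap y^{-1}V=V_0$.

For $l=0$, equation \eqref{eq:rows} reads $z_0\cdot X=(1-qy)H_0$. Comparing the
coefficients of $S^2\mu$ and $yS^2\mu$, we see that $(q-y)\mu_0$ is a constant multiple
of $1-qy$. Hence $(q^2-1)\mu_0=0$, a contradiction.
\end{proof}

\subsection{Models with three or more flavours}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:main} and
condition (ii), and we prove (iv). Admissibility \eqref{eq:adm} says that
$M^-(S)\mu=qM^+(S)\,y\mu$. Multiplying by $y^i$ gives
\begin{equation}\label{eq:pearson}
 M_i^-(S)\,y^i\mu=M_i^+(S)\,y^{i+1}\mu\,,\qquad
 M_i^-(x)=M^-(q^{-i}x),\quad M_i^+(x)=qM^+(q^{-i}x).
\end{equation}
By non-resonance and \eqref{eq:M}, the polynomials $M_i^-$ and $M_j^+$ are coprime for
all $i,j\in\BZ$. The next lemma is a form of the familiar irreducibility criterion for
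basic hypergeometric equations \cite{Roq}.

\begin{lemma}\label{lem:irr}
Suppose that $\sum_{i=0}^\delta p_i(S)\,y^i\mu=0$ in $\cG$, where the polynomials $p_i$
are not all zero. Then there are polynomials $s_i$, with $s_{-1}=s_\delta=0$, such that
\begin{equation}\label{eq:s}
 p_i=s_iM_i^--s_{i-1}M_{i-1}^+\qquad(0\leq i\leq\delta).
\end{equation}
In particular $\max_i\deg p_i\geq d$.
\end{lemma}

\begin{proof}
Starting from $s_\delta=0$, use \eqref{eq:s} for $i=\delta,\dots,1$ to define rational
functions $s_{\delta-1},\dots,s_0$. Let $h$ be a common denominator. Apply $h(S)$ to the
given relation, and subtract $(hs_i)(S)$ times the relation \eqref{eq:pearson} for each
$i<\delta$. What remains is $\big(h\,(p_0-s_0M_0^-)\big)(S)\,\mu=0$. By \eqref{eq:free},
equation \eqref{eq:s} holds for $i=0$ as well.

Solving \eqref{eq:s} downwards shows that the poles of the $s_i$ are zeros of the
$M_j^+$. Solving it upwards shows that they are zeros of the $M_j^-$. Hence there are no
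poles. Finally, if $i$ and $j$ are the first and the last index with a non-zero $s$, then
$p_i=s_iM_i^-$ and $p_{j+1}=-s_jM_j^+$. One of these has degree at least $d$.
\end{proof}

Theorem~\ref{thm:any} supplies a relation with all $\deg p_i\leq2$, because
$y^ip(S)=p(q^{-i}S)y^i$. Therefore $d\leq2$. If $d=0$, then $(1-rq^{n+1})\mu_n=0$ for all
$n$, contrary to \eqref{eq:free}. If $d=1$, we are in case (C.1).

\subsection{Models with two flavours}

It remains to treat $d=2$. Write $M^-=\sum_j\sigma_jx^j$ and $M^+=\sum_j\tau_jx^j$, where
now $\tau_0$ may differ from $\sigma_0$. Admissibility reads
\[
 b\cdot X=0\,,\qquad
 b(y)=\big(\sigma_0-q\tau_0y,\;\sigma_1-q^2\tau_1y,\;\sigma_2-q^3\tau_2y\big).
\]
By Lemma~\ref{lem:irr}, $\mu$ and $S\mu$ are independent over $K$. So the entries of $X$
span a two-dimensional $K$-space $\cE$, and the map $K^3\to\cE$,
$\xi\mapsto\xi\cdot X$, has kernel $Kb$. By the value of $b$ or $z_l$ at $y=\infty$ we
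mean the coefficient of $y$. Then $b(c)\neq0$ for all $c\in\BC\cup\{\infty\}$, since
otherwise $b$ would be proportional to a constant vector, contrary to \eqref{eq:free}.

\begin{lemma}\label{lem:span}
For every $c\in\BC\cup\{\infty\}$ and every $l_0$, the vectors $z_l(c)$ with $l\geq l_0$
span $\BC^3$.
\end{lemma}

\begin{proof}
For $0\neq\eta\in\BC^3$ put $p(x)=\eta_0x^2-(1+q)\eta_1x+q\eta_2$. For finite $c$, the
sequence $l\mapsto\eta\cdot z_l(c)$ is
\begin{equation}\label{eq:eta}
 y\,p(S)\mu-cq^{-1}p(qS)\mu\,,
\end{equation}
and for $c=\infty$ it is $-q^{-1}p(qS)\mu$. Suppose that it vanishes in $\cG$. For $c=0$
or $c=\infty$ this contradicts \eqref{eq:free}. Otherwise, apply Lemma~\ref{lem:irr} with
$\delta=1$. As $\deg p\leq d$, the polynomial $s_0$ is a non-zero constant, so $p(qx)$ is
proportional to $M^-(x)$ and $p(x/q)$ is proportional to $M^+(x)$. Then $M_0^-$ and
$M^+_{-2}$ are proportional. This is impossible, as they are coprime and $d=2$.
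\end{proof}

Consider the polynomials $J_{l,l'}=\det(b,z_l,z_{l'})$. By Lemma~\ref{lem:span} they have
no common zero in $\BC$, and at least one of them has degree exactly three. In particular
the elements $z_l\cdot X$ span $\cE$.

All $\tilde\rho_l$ are non-zero. Indeed, otherwise $z_l'=0$ for all large $l$. Then
\eqref{eq:rows} would give $z_l\in Kb$ for all large $l$, contrary to
Lemma~\ref{lem:span}. By \eqref{eq:tri}, the vectors $z_0',z_1',z_2'$ are therefore a
basis of $K^3$. So \eqref{eq:rows} shows that the $H_j$ lie in $\cE$ and span it. The
kernel of $\xi\mapsto\xi\cdot H$ is then $Kb'$, for a vector $b'$ of polynomials with no
common zero.

Both $\det(b,\cdot,\cdot)$ and $\det(b',\cdot,\cdot)$ descend to non-zero alternating
forms on the plane $\cE$, and any two such forms are proportional. By \eqref{eq:rows}
there is $\theta\in K^\times$ with
\begin{equation}\label{eq:theta}
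 \det(b',z'_l,z'_{l'})=\theta\,J_{l,l'}\qquad\text{for all }l,l'.
\end{equation}
Since the $J_{l,l'}$ have no common zero, $\theta$ is a polynomial.

\begin{lemma}\label{lem:theta}
The polynomial $\theta$ is constant.
\end{lemma}

\begin{proof}
Suppose that $\theta(c)=0$ for some $c\in\BC$. Since $b'(c)\neq0$, equation
\eqref{eq:theta} shows that all the $z'_l(c)$ lie in a plane. As all $\tilde\rho_l$ are
non-zero, the expression \eqref{eq:eta}, with $\nu$ in place of $\mu$, vanishes for some
$p\neq0$. Multiplying it by $\rho$ gives a non-trivial relation among $H_0,H_1,H_2$ whose
coefficients have degree at most one in $y$. Hence $\deg b'\leq1$, and the left side of
\eqref{eq:theta} has degree at most three. But some $J_{l,l'}$ has degree three and
$\deg\theta\geq1$, a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. By \eqref{eq:tri} we have
$z_0'(q^{-1})=0$. So \eqref{eq:theta} and Lemma~\ref{lem:theta} give $J_{0,l}(q^{-1})=0$
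for all $l$. By Lemma~\ref{lem:span}, the two vectors
\[
 b(q^{-1})=\big(\sigma_0-\tau_0,\;\sigma_1-q\tau_1,\;\sigma_2-q^2\tau_2\big),\qquad
 z_0(q^{-1})=(q-q^{-1})\,(0,\,-\mu_1,\,\mu_0)
\]
are linearly dependent. As $\mu_0\neq0$, this means that
\[
 \sigma_0=\tau_0\,,\qquad(\sigma_1-q\tau_1)\mu_0+(\sigma_2-q^2\tau_2)\mu_1=0\,.
\]
By \eqref{eq:M}, the first equation forces $\ell=0$ and $r=1$. The second is the condition
on the contour in (C.2). Thus (ii) implies (iv). \qed

\section{Beyond the hypotheses}\label{sec:beyond}

\subsection{Resonant masses}

The following model has $\Nf=\Nbf=2$ and $r\neq1$, so it violates condition (iv). Its
masses $u_1=1$, $u_2=tv/q$, $v_1=v/q$ and $v_2=tv$ are resonant.

\begin{proposition}\label{prop:res}
Let $0<q<1$, $0<r<1$ and $v<0$, and let $t=q^\beta$ with $\beta$ a positive integer. Take
the Jackson integral over $[0,1]$ with the positive weight
\[
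 w(x)=x^{\log r/\log q}\,
 \frac{(qx;q)_\infty(tvx;q)_\infty}{(vx;q)_\infty(qtvx;q)_\infty}\,.
\]
This model is superintegrable at $(N,t)$ for every $N$. With
$\xi=(\kappa r+Q-v^{-1})/(\kappa rQ)$,
\[
 \ev{P_\lam}=\frac{\Delta^+_\lam(Q)\,\Delta^+_\lam(\kappa r)}
 {\Delta^+_\lam(\kappa^2rv)\,\Delta^+_\lam(\xi^{-1})}\;
 P_\lam\Big(p_k=\frac{1-\xi^{-k}}{1-t^k}-\frac{1-q^k}{(t\xi)^k}\Big).
\]
\end{proposition}

\begin{proof}
We have $\xi>Q^{-1}$, so $\xi\neq1$ and no denominator vanishes. Write
$w=w_0\cdot(1-tvx)/(1-vx)$, where
$w_0=x^{\log r/\log q}(qx;q)_\infty/(qvx;q)_\infty$. The weight $w_0$ has $M^-=1-x$ and
$M^+=r(1-vx)$. By Theorem~\ref{thm:formula} and \eqref{eq:spec}, its averages are
\begin{equation}\label{eq:w0}
 \ev{P_\lam}_0=\frac{\Delta^+_\lam(Q)\,\Delta^+_\lam(\kappa r)}{\Delta^+_\lam(\kappa^2rv)}\,
 P_\lam\Big(p_k=\frac1{1-t^k}\Big).
\end{equation}

For $w_0$, relation \eqref{eq:adm} holds for every function $f$ that is bounded on
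$\{q^j:j\geq0\}$, as one sees by shifting the Jackson sum. Apply it in the variable $x_i$
to $f=A_i^-D_NP_\lam/M^+(x_i)$, and sum over $i$. Using $T_i(A_i^-D_N)=t^{N-1}A_i^+D_N$
and \eqref{eq:D}, we get
\[
 \kappa r\,(1-Q\ve_\lam)\,\ev{P_\lam}_0
 =(1-t)\Big\langle P_\lam\sum_iA_i^-\frac{1-x_i}{1-vx_i}\Big\rangle_0 .
\]
Put $\Pi=\prod_i(1-tvx_i)/(1-vx_i)$. Its partial fraction expansion in $v$ is
$\Pi=Q+(1-t)\sum_iA_i^-/(1-vx_i)$, and setting $v=0$ gives $(1-t)\sum_iA_i^-=1-Q$. Hence
\[
 (1-t)\sum_iA_i^-\frac{1-x_i}{1-vx_i}=v^{-1}-Q+(1-v^{-1})\,\Pi\,.
\]
It follows that $(1-v^{-1})\ev{\Pi P_\lam}_0=\kappa rQ\,(\xi-\ve_\lam)\ev{P_\lam}_0$, and so
\begin{equation}\label{eq:w1}
 \ev{P_\lam}=\frac{\ev{\Pi P_\lam}_0}{\ev\Pi_0}
 =\frac{\ve_\lam-\xi}{1-\xi}\,\ev{P_\lam}_0\,.
\end{equation}

The same factor arises from a specialization. Define the polynomial
\[
 \Phi(s)=P_\lam\Big(p_k=\frac{1-\xi^{-k}}{1-t^k}-(1-q^k)s^k\Big).
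\]
Evaluating \eqref{eq:vertex} at $p_k=(1-\xi^{-k})/(1-t^k)$ gives
\[
 \ve_\lam\Phi(0)=\CT_z\Big[\frac{1-z/t}{1-z/(t\xi)}\,\Phi(1/z)\Big]
 =\xi\,\Phi(0)+(1-\xi)\,\Phi\Big(\frac1{t\xi}\Big).
\]
By \eqref{eq:spec}, therefore,
\[
 \Phi\Big(\frac1{t\xi}\Big)=\frac{\ve_\lam-\xi}{1-\xi}\,\Delta^+_\lam(\xi^{-1})\,
 P_\lam\Big(p_k=\frac1{1-t^k}\Big).
\]
Together with \eqref{eq:w0} and \eqref{eq:w1}, this proves the formula.
\end{proof}

Taking $\beta=2$ shows that the implication (ii)$\Rightarrow$(iv) of
Theorem~\ref{thm:main} is false without non-resonance. It remains false if (ii) is
required for all $N$.

\subsection{Unitary models}

The hypothesis $\mu_0\neq0$ is also needed. Formula \eqref{eq:torus} says that the weight
$x^{-\beta(N-1)-1}G(1/x)$, integrated over a large circle, is superintegrable at
$(N,q^\beta)$ for every convergent series $G$ with $G(0)=1$. This is the Macdonald
version of the superintegrability of unitary matrix models \cite{MMZ}. For $|q|<1$, the
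choice $G(z)=\prod_a(z/v_a;q)_\infty/(z/u_a;q)_\infty$ gives a gauge theory weight with
any number of flavours and with $r=\kappa^{-1}\prod_au_a/v_a$. Its first $\beta(N-1)$
moments vanish, and the tuning of $r$ depends on $N$ and $t$.

\subsection{What remains open}\label{sec:open}

Our converse uses the value $t=q^2$. It therefore excludes formulas that hold for all $N$
and $t$, which is the form of the results in \cite{CM}. It does not exclude a formula for
one other fixed pair $(N,t)$.

We expect that an arbitrary functional which is superintegrable at $(N,q^\beta)$ for all
$N$ and $\beta$ must be $q$-classical. Theorem~\ref{thm:main} proves this for non-resonant
gauge theory weights, and Theorem~\ref{thm:any} reduces the general case to solutions of
three-term recursions with quadratic coefficients. We have not settled those remaining
cases. By Proposition~\ref{prop:res}, a proof must use more than the single value
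$t=q^2$.

\end{document}
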